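\documentclass[10pt, reqno]{amsart}
\usepackage{amssymb}
\allowdisplaybreaks

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tail}{tail}
\DeclareMathOperator{\high}{high}
\DeclareMathOperator{\Dom}{Dom}
\newcommand{\qtq}[1]{\quad\text{#1}\quad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Dynamics for non-summable power-law interactions]{Infinite-temperature dynamics for quantum spins with non-summable power-law interactions}
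\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider quantum spins on $\Z^d$ with arbitrary pair interactions of strength at most $|x-y|^{-\alpha}$. The classical construction of the infinite-volume Heisenberg dynamics requires $\alpha>d$. We show that at infinite temperature the threshold is $\alpha>d/2$. In this range, the finite-volume evolutions converge in the normalized Frobenius norm, for all times and regardless of the shape of the volume. For $\alpha\leq d/2$ this fails already for the Ising model. We assume no randomness, symmetry, or regularity of the couplings.

The main estimate bounds every moment of the size of an evolved spin, uniformly in the volume. It also shows that the Liouvillian is essentially self-adjoint on local observables, and that the part of an evolved spin lying beyond distance $\rho$ has norm $O(\rho^{d/2-\alpha})$, which is optimal.
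\end{abstract}

\maketitle

\section{Introduction}

Does an infinite system of quantum spins have a time evolution when its interactions are not summable? We study this question for the Hamiltonians
\begin{equation}\label{H}
H_\Lambda(t)=\sum_{x\in\Lambda}h_x(t)+\sum_{\{x,y\}\subset\Lambda}h_{xy}(t),\qquad \|h_{xy}(t)\|\leq|x-y|^{-\alpha}.
\end{equation}
Here $\Lambda\subset\Z^d$ is finite, each site carries a copy of $\C^q$ with $q\geq2$, and $|x|$ is the maximum norm. Exponents $\alpha\leq d$ occur for dipoles in three dimensions and for trapped ions.

When $\alpha>d$, the evolution of a local observable converges in operator norm as $\Lambda\uparrow\Z^d$; see \cite{Robinson,LR,NSY}. When $\alpha\leq d$ this is false in general, since a polarized background can exert an infinite field on each spin. In a typical configuration, however, the contributions of distant spins cancel, and the field has finite variance as soon as $\alpha>d/2$. This suggests that we work in the infinite-temperature state, namely, the normalized trace $\tau$, which is invariant under every finite-volume evolution. We write
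$$
\|G\|_p=\tau(|G|^p)^{1/p}
$$
and reserve $\|G\|$ for the operator norm. The norm $\|\cdot\|_2$ controls both infinite-temperature correlation functions and out-of-time-order correlators.

Let $E_x$ denote the normalized partial trace over the site $x$, regarded as a conditional expectation.

\begin{definition}\label{D:adm}
An interaction is \emph{admissible} if $h_x(t)$ and $h_{xy}(t)$ are self-adjoint, act on the indicated sites, are piecewise continuous in $t$, and satisfy
$$
\|h_{xy}(t)\|\leq|x-y|^{-\alpha}\qtq{and}E_xh_{xy}(t)=E_yh_{xy}(t)=0.
$$
Its evolution in $\Lambda$ is $\Gamma^\Lambda_{s,t}G=U(t,s)^*GU(t,s)$, where $i\partial_tU(t,s)=H_\Lambda(t)U(t,s)$ and $U(s,s)=1$. A \emph{spin} is an operator of norm at most one acting on a single site.
\end{definition}

The condition on partial traces says that $h_{xy}$ has no one-body part. It holds for every interaction that is bilinear in the usual spin matrices. In a fixed finite volume it can always be arranged by changing the $h_x$ and rescaling time.

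The role of the exponent $d/2$ is visible in the Ising model $h_{xy}=|x-y|^{-\alpha}\sigma^3_x\sigma^3_y$, whose dynamics was studied by Emch \cite{Emch} and Radin \cite{Radin}. There one has
\begin{equation}\label{Ising}
\Gamma^\Lambda_{0,t}\sigma^1_0=\sigma^1_0\prod_{y\in\Lambda\setminus\{0\}}\Bigl[\cos\bigl(2t|y|^{-\alpha}\bigr)-i\sin\bigl(2t|y|^{-\alpha}\bigr)\sigma_0^3\sigma_y^3\Bigr].
\end{equation}
For $\Lambda\subset\Lambda'$, the inner product of the two evolved spins is $\prod_{y\in\Lambda'\setminus\Lambda}\cos(2t|y|^{-\alpha})$. Thus for $t\neq0$ and $\alpha>0$, the operators \eqref{Ising} converge in $\|\cdot\|_2$ if and only if $\alpha>d/2$.

Bachelard and Kastner \cite{BK} gave analytical and numerical evidence that $d/2$ is a universal dynamical threshold. The same threshold appears in the stochastic model of chaotic operator spreading proposed by Zhou, Xu, Chen, Guo, and Swingle \cite{Zhou}. Estimates in operator norm cannot detect it: for $\alpha<d$, the time needed to signal from one site to the rest of the system can be as short as $|\Lambda|^{\alpha/d-1}$; see \cite{Guo}.

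Propagation bounds adapted to the Frobenius norm were developed for $\alpha>d$ in \cite{Tran,KS,CL}, and for all-to-all interactions in \cite{YL}. The closest work to ours is the recent paper of Shou, Le, Upadhyaya, Mooney, and Gorshkov \cite{Shou} on optimal Frobenius light cones in every dimension. For $d/2<\alpha<d$, they prove bounds on the propagation time that do not decay with the volume, and they give protocols with polylogarithmic propagation time. They also show that $\alpha=d/2$ is where decay with the volume sets in.

Our concern is the convergence of the evolutions. To compare two volumes, we must estimate the commutator of an evolved spin with a non-summable interaction. For this we need to know on how many sites the evolved spin acts simultaneously. This is measured by the \emph{size operator} (cf. \cite{RSS})
$$
\cN=\sum_x(1-E_x),
$$
which multiplies a product of traceless operators on $k$ distinct sites by $k$. We therefore have three tasks:
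\begin{enumerate}
\item[(i)] Bound the moments of $\cN$ along the evolution, uniformly in the volume.
\item[(ii)] Determine the spatial decay of an evolved spin.
\item[(iii)] Prove that the evolutions converge, and identify the generator of the limit.
\end{enumerate}
We carry these out for all $\alpha>d/2$. To the best of our knowledge, neither (i) nor (iii) was previously known for general interactions with any exponent $\alpha<d$.

Let us explain the difficulty. Commutation with $H_\Lambda$ changes size by at most one, and its norm on operators of size $k$ is bounded uniformly in $\Lambda$. For $\alpha<d$, however, this norm can grow like a power of $k$ greater than one. The resulting differential inequalities allow part of the operator to escape to infinite size in finite time. They use only the unitarity of the evolution on $L^2(\tau)$. We will also use that the evolution preserves products, and hence every $L^p(\tau)$ norm.

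Section~\ref{S:degree} concerns operators of bounded degree in a collection of blocks of spins. We show that a square-summability norm behaves well under commutators, and we prove a Rosenthal inequality whose constants do not depend on the dimension of the blocks. In Section~\ref{S:freq}, we characterize size through the frequencies at which an operator oscillates under external fields.

The main argument is an induction on scales, presented in Section~\ref{S:induction}. As in \cite{FossFeig}, we treat the couplings longer than $r$ as a perturbation of the shorter ones. The inductive hypothesis shows that the terms of the Dyson series of an external field are well behaved, up to errors that are polynomially small in $L^2(\tau)$. Such errors are too large to close the induction directly. We therefore truncate the terms of the series and regard the result as an approximate solution. The Rosenthal inequality bounds its residual in every $L^p(\tau)$ by one fixed power of $r$. This yields tail estimates of arbitrarily high order at the next scale. The overall scheme resembles multiscale analysis for random operators \cite{FS}.

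In Section~\ref{S:limit} we remove the restriction on the volume by summing the differences between dyadic truncations, each of which is estimated in the invariant state. Arguments of this type are used for classical systems in \cite{Bourgain,AKV}.

To state the result, let $\cM$ be the von Neumann algebra generated by the local observables in the GNS representation of $\tau$. Let $P_{x,\rho}$ be the partial trace over all sites outside $B(x,\rho)=\{y:|y-x|\leq\rho\}$.

\begin{theorem}[Infinite-temperature dynamics]\label{T:main}
Fix $d\geq1$, $q\geq2$, and $\alpha>d/2$. There are constants $\gamma\geq1$, $C$, and $C_m$ such that the following hold for every admissible interaction.

\smallskip
\noindent{\rm(a)} For all finite $\Lambda$, all spins $A$ at a site $x\in\Lambda$, and all $m,\rho\geq1$,
\begin{align}
\|\cN^m\Gamma^\Lambda_{s,t}A\|_2&\leq\exp\bigl\{C_m(1+|t-s|)^\gamma\bigr\},\label{E:size}\\
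\|(1-P_{x,\rho})\Gamma^\Lambda_{s,t}A\|_2&\leq\exp\bigl\{C(1+|t-s|)^\gamma\bigr\}\,\rho^{\frac d2-\alpha}.\label{E:space}
\end{align}

\noindent{\rm(b)} For every $G\in\cM$, the limit $\Gamma_{s,t}G=\lim_{\Lambda\uparrow\Z^d}\Gamma^\Lambda_{s,t}G$ exists in $\|\cdot\|_2$. The convergence is locally uniform in $s$ and $t$, and the limit does not depend on the exhausting sequence. The maps $\Gamma_{s,t}$ are trace-preserving automorphisms of $\cM$ and satisfy $\Gamma_{s,u}\Gamma_{u,t}=\Gamma_{s,t}$.

\smallskip
\noindent{\rm(c)} If the interaction is independent of time and $\sup_x\|h_x\|<\infty$, then the Liouvillian $\cL G=\lim_\Lambda[H_\Lambda,G]$ is essentially self-adjoint on the local observables in $L^2(\cM,\tau)$, and $\Gamma_{0,t}=e^{it\overline{\cL}}$.
\end{theorem}

By \eqref{Ising}, the condition $\alpha>d/2$ is sharp. So is the power of $\rho$ in \eqref{E:space}: for the Ising model, the square of the left side tends to $1-\prod_{|y|>\rho}\cos^2(2t|y|^{-\alpha})$, which is comparable to $t^2\rho^{d-2\alpha}$ for large $\rho$.

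The estimate \eqref{E:space} also shows that a spin needs time $\gtrsim(\log\rho)^{1/\gamma}$ to develop a commutator of order one, in $\|\cdot\|_2$, with any contraction supported outside $B(x,\rho)$. This should be compared with the bounds and protocols of \cite{Shou}. The exponent $\gamma$ produced by our proof is large, and we do not determine its optimal value.

\subsection*{Notation}
All constants may depend on $d$, $q$, and $\alpha$. We put
$$
a=\alpha-\tfrac d2,\qquad\delta=\tfrac1{10}\min\{a,1\},\qquad\tail_k(G)=\|1_{\{\cN>k\}}G\|_2,
$$
and $\ad_XG=[X,G]$. We will use the identities
\begin{equation}\label{Duhamel}
\partial_s\Gamma^\Lambda_{s,t}G=-i[H_\Lambda(s),\Gamma^\Lambda_{s,t}G]\qtq{and}\partial_t\Gamma^\Lambda_{s,t}G=i\Gamma^\Lambda_{s,t}[H_\Lambda(t),G].
\end{equation}
Conjugation by a product of single-site unitaries commutes with every $E_x$ and preserves admissibility. Passing to the interaction picture, we may therefore assume that $h_x=0$ when proving Theorem~\ref{T:main}(a). We do so until that part is complete.

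\section{Operators of bounded degree}\label{S:degree}

Let $\cB$ be a partition of $\Lambda$ into \emph{blocks}, which may be single sites. For $b\in\cB$ and $S\subset\cB$, define
$$
E_b=\prod_{x\in b}E_x\qtq{and}\Pi_S=\prod_{b\in S}(1-E_b)\prod_{b\notin S}E_b.
$$
The $\Pi_S$ are mutually orthogonal projections on $L^2(\tau)$ that sum to the identity; this is the Hoeffding decomposition. They satisfy $\|\Pi_SG\|\leq2^{|S|}\|G\|$. No constant in this section depends on the partition.

\begin{definition}
A function $\phi:2^{\cB}\to[0,\infty)$ has \emph{degree} at most $D$ if it vanishes on sets with more than $D$ elements. We write
$$
|\phi|_2^2=\sum_S\phi(S)^2\qtq{and}|\phi|_*^2=\max_{b\in\cB}\sum_{S\ni b}\phi(S)^2.
$$
The degree of an operator $X$ and the seminorm $\|X\|_*$ are those of the function $S\mapsto\|\Pi_SX\|$. We write $(S,S')\to U$ if $S\triangle S'\subsetneq U\subset S\cup S'$, and set
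$$
(\phi\star\psi)(U)=\sum_{(S,S')\to U}\phi(S)\psi(S').
$$
\end{definition}

An operator of size at most $k$ has degree at most $k$ for every partition. If $X$ is traceless and has degree at most $D$, then
\begin{equation}\label{crude}
\|X\|_2\leq|\cB|^{1/2}\|X\|_*\qtq{and}\|X\|\leq|\cB|^D\|X\|_*.
\end{equation}

The strict inclusion in the definition of $\to$ forces $U$ to contain a point of $S\cap S'$. This is what allows us to work with square-summable quantities.

\begin{lemma}\label{L:star}
If $\phi$ has degree at most $D$, then
\begin{equation}\label{star1}
|\phi\star\psi|_2\lesssim_D|\phi|_*\Bigl(\sum_S|S|^{2D}\psi(S)^2\Bigr)^{1/2}.
\end{equation}
If also $\psi$ has degree at most $k$, then $\phi\star\psi$ has degree at most $D+k$ and
\begin{equation}\label{star2}
|\phi\star\psi|_*\lesssim_{D,k}|\phi|_*|\psi|_*.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $\psi$ has degree at most $k\geq1$. If $(S,S')\to U$, then we have disjoint unions
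$$
S=I\sqcup K\sqcup Q,\qquad S'=J\sqcup K\sqcup Q,\qquad U=I\sqcup J\sqcup K,\qtq{with}K\neq\emptyset.
$$
Only terms with $|I|+|K|+|Q|\leq D$ and $|U|\leq D+k$ contribute. For fixed $U$, there are thus $O_D(k^D)$ choices of $(I,J,K)$. Applying Cauchy--Schwarz to the sum over these choices and to the sum over $Q$, we get
\begin{equation}\label{star3}
(\phi\star\psi)(U)^2\lesssim_Dk^D\sum_{\substack{I\sqcup J\sqcup K=U\\K\neq\emptyset}}f(I,K)\,g(J,K),
\end{equation}
where
$$
f(I,K)=\sum_{S\supset I\cup K}\phi(S)^2\qtq{and}g(J,K)=\sum_{\substack{S'\supset J\cup K\\|S'\setminus J|\leq D}}\psi(S')^2.
$$
As $K$ is not empty,
\begin{equation}\label{star4}
\sum_If(I,K)\leq2^D|\phi|_*^2\qtq{and}\sum_Jg(J,K)\leq2^k|\psi|_*^2.
\end{equation}
We also have $\sum_{J,K}g(J,K)\lesssim_Dk^D|\psi|_2^2$. Summing \eqref{star3} over $U$ yields $|\phi\star\psi|_2\lesssim_Dk^D|\phi|_*|\psi|_2$. To obtain \eqref{star1}, apply this to the restriction of $\psi$ to sets of cardinality exactly $k$. That restriction contributes only to sets $U$ with $\bigl||U|-k\bigr|\leq D$, so the squares may be summed in $k$.

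For \eqref{star2}, sum \eqref{star3} over $U\ni b$. If $b\in I\cup K$, first sum in $J$ using \eqref{star4}. The remaining sum of $f(I,K)$ is at most $3^D|\phi|_*^2$. If $b\in J$, first sum in $I$. The remaining sum of $g(J,K)$ is at most $3^k|\psi|_*^2$.
\end{proof}

\begin{lemma}\label{L:comm}
We have $\Pi_U[\Pi_SX,\Pi_{S'}G]=0$ unless $(S,S')\to U$. Consequently, if $X$ has degree at most $D$, then
\begin{equation}\label{comm1}
\|[X,G]\|_2\lesssim_D\|X\|_*\|\cN^DG\|_2.
\end{equation}
If also $G$ has degree at most $k$, then $[X,G]$ has degree at most $D+k$,
\begin{equation}\label{comm2}
\|[X,G]\|_2\lesssim_Dk^D\|X\|_*\|G\|_2,\qtq{and}\|[X,G]\|_*\lesssim_{D,k}\|X\|_*\|G\|_*.
\end{equation}
\end{lemma}

\begin{proof}
The commutator $[\Pi_SX,\Pi_{S'}G]$ is supported in $S\cup S'$ and is annihilated by $E_b$ for each $b\in S\triangle S'$. Write the two operators as $\sum_jx_j\otimes v_j$ and $\sum_lg_l\otimes w_l$, where $v_j$ and $w_l$ act on $S\cap S'$. The partial trace of the commutator over $S\cap S'$ is $\sum_{j,l}x_jg_l\,\tau([v_j,w_l])=0$. Thus the component with $U=S\triangle S'$ vanishes too.

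The estimates now follow from Lemma~\ref{L:star}, with $\phi(S)=\|\Pi_SX\|$ and with $\psi(S)$ equal to $\|\Pi_SG\|_2$ or $\|\Pi_SG\|$. For \eqref{comm1}, note that $\sum_b(1-E_b)$ commutes with $\cN$ and is bounded above by it.
\end{proof}

Next we recall two inequalities, both valid for $2\leq p<\infty$. The noncommutative Burkholder inequality of Junge and Xu \cite{JX} states that self-adjoint martingale differences $z_j$, relative to trace-preserving conditional expectations $\mathcal E_j$, obey
\begin{equation}\label{Burk}
\Bigl\|\sum z_j\Bigr\|_p\lesssim_p\Bigl\|\sum\mathcal E_{j-1}(z_j^2)\Bigr\|_{p/2}^{1/2}+\Bigl(\sum\|z_j\|_p^p\Bigr)^{1/p}.
\end{equation}
The right side is at most $2(\sum\|z_j\|_p^2)^{1/2}$. The noncommutative Khintchine inequality of Lust-Piquard \cite{LP} states that, for self-adjoint $G_j$ and independent random signs $\xi_j$,
\begin{equation}\label{Khin}
\Bigl(\E\Bigl\|\sum\xi_jG_j\Bigr\|_p^p\Bigr)^{1/p}\lesssim_p\Bigl\|\sum G_j^2\Bigr\|_{p/2}^{1/2}.
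\end{equation}
We use these to prove a noncommutative counterpart of the moment inequalities for $U$-statistics in \cite{GLZ}; see also \cite{MW} for matrix-valued kernels.

\begin{lemma}[Rosenthal inequality]\label{L:Ros}
If $Y$ is self-adjoint of degree at most $D$ and $2\leq p<\infty$, then
$$
\|Y\|_p\lesssim_{p,D}\|Y\|_2+|\cB|^{1/p}\|Y\|_*.
$$
\end{lemma}

\begin{proof}
We allow $Y$ to depend on a point of a finite probability space, and include the expectation in the norm: $\|Y\|_p^p=\E\,\tau(|Y|^p)$. Put $Y_S=\Pi_SY$ and $[Y]^2=\max_b\sum_{S\ni b}\|Y_S\|_p^2$. We will show by induction on $D$ that
\begin{equation}\label{Ros1}
\|Y\|_p\lesssim_{p,D}\bigl(\E\,\tau(Y^2)^{p/2}\bigr)^{1/p}+|\cB|^{1/p}[Y].
\end{equation}
This is clear when $D=0$.

Order the blocks and write $Y=Y_\emptyset+\sum_bz_b$, where $z_b=\sum_{\max S=b}Y_S$. The scalar $Y_\emptyset$ is controlled by the first term in \eqref{Ros1}, and the $z_b$ are martingale differences. If we group the terms of $z_b$ by the second largest element of $S$, we again obtain martingale differences, now with the block $b$ included in the initial algebra. Continuing in this way and using \eqref{Burk} at most $D$ times, we find
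$$
\|z_b\|_p^2\lesssim_{p,D}\sum_{\max S=b}\|Y_S\|_p^2\leq[Y]^2.
$$
This controls the last term in \eqref{Burk}.

To treat the conditional variance, choose a self-adjoint orthonormal basis $v_{b,j}$ of the traceless operators on the block $b$. For $S$ preceding $b$, expand $Y_{S\cup\{b\}}=\sum_jY_{S,b,j}\otimes v_{b,j}$. Take new independent signs $\xi_{b,j}$ and define
$$
G=\sum_{b,j}\xi_{b,j}\sum_{S<b}Y_{S,b,j}.
$$
This operator is self-adjoint and has degree at most $D-1$. Moreover, $\E_\xi G^2=\sum_bE_b(z_b^2)$. Hence the first term on the right of \eqref{Burk} is at most $\|G\|_p$.

Khintchine's inequality in the Hilbert space $L^2(\tau)$ gives $\E_\xi\,\tau(G^2)^{p/2}\lesssim_p\tau(Y^2)^{p/2}$. By \eqref{Khin},
$$
\|\Pi_SG\|_p^2\lesssim_p\Bigl\|\sum_{b>S}E_b\bigl(Y_{S\cup\{b\}}^2\bigr)\Bigr\|_{p/2}\leq\sum_{b>S}\|Y_{S\cup\{b\}}\|_p^2,
$$
and so $[G]\lesssim_p[Y]$. The inductive hypothesis, applied to $G$, now proves \eqref{Ros1}.
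\end{proof}

\section{Operator size via Bohr frequencies}\label{S:freq}

The projections $1_{\{\cN\leq k\}}$ have poor bounds in operator norm. We will work instead with smooth cutoffs to the spectral subspaces of an automorphism group, a standard device in operator algebras; see \cite{Arveson}.

Fix a smooth function $0\leq\chi\leq1$ that equals one on $[-1,1]$ and is supported in $[-2,2]$. If $X$ is self-adjoint, then $\ad_X$ is self-adjoint on $L^2(\tau)$. For $\omega>0$, put
$$
\chi_{X,\omega}=\chi(\ad_X/\omega)\qtq{and}\high_{X,\omega}(G)=\|1_{\{|\ad_X|>\omega\}}G\|_2.
$$

\begin{lemma}[Bernstein inequality]\label{L:Bern}
For self-adjoint $X$ and $n\geq0$,
\begin{equation}\label{Bern1}
\|\ad_X^n\chi_{X,\omega}G\|\lesssim_n\omega^n\|G\|\qtq{and}\|G-\chi_{X,\omega}G\|_2\leq\high_{X,\omega}(G).
\end{equation}
If $X$ has degree at most $D$ for some partition, then for all $k\geq1$ and integers $m\geq1$,
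\begin{equation}\label{Bern2}
\high_{X,\omega}(G)\leq\tail_k(G)+C_{D,m}\bigl(k^D\|X\|_*/\omega\bigr)^m\|G\|_2.
\end{equation}
\end{lemma}

\begin{proof}
By Fourier inversion, $\omega^{-n}\ad_X^n\chi_{X,\omega}G$ is the integral of $e^{iuX/\omega}Ge^{-iuX/\omega}$ against a Schwartz function of $u$ that depends only on $n$. This gives the first inequality. The second follows from the spectral theorem.

Now let $G'=1_{\{\cN\leq k\}}G$. Iterating \eqref{comm2} gives $\|\ad_X^mG'\|_2\lesssim_{D,m}(k^D\|X\|_*)^m\|G\|_2$. Chebyshev's inequality then yields \eqref{Bern2}.
\end{proof}

Conversely, frequencies control size. By a \emph{field} we mean an operator $F=\sum_{x\in\Lambda}f_x$, where each $f_x$ is a traceless self-adjoint spin at $x$.

\begin{lemma}\label{L:field}
There is a constant $C_0$ such that for all $\omega\geq1$,
$$
\tail_{C_0\omega^2}(G)\lesssim\sup_F\high_{F,\omega}(G),
$$
where the supremum is over all fields.
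\end{lemma}

\begin{proof}
Let $f=\operatorname{diag}(1,-1,0,\ldots,0)$ and let the $f_x$ be independent Haar-random conjugates of $f$. The operator $\E\,1_{\{|\ad_F|>\omega\}}$ commutes with the action of $U(q)^\Lambda$ by conjugation. For the partition into sites, the ranges of the $\Pi_S$ are pairwise inequivalent irreducible representations of this group. By Schur's lemma,
$$
\E\,\high_{F,\omega}(G)^2=\sum_Sc_S\|\Pi_SG\|_2^2.
$$
Taking traces, we see that $c_S$ is the probability that $|\sum_{x\in S}\zeta_x|>\omega$. Here the $\zeta_x$ are independent and uniformly distributed over the eigenvalues of $\ad_f$ on traceless matrices, counted with multiplicity. These variables are symmetric, bounded, and not identically zero. By the Paley--Zygmund inequality, $c_S\gtrsim1$ when $|S|\geq C_0\omega^2$.
\end{proof}

\begin{lemma}\label{L:prod}
If $\|G_1\|,\ldots,\|G_m\|\leq1$ and $k\geq1$, then
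$$
\tail_{16C_0m^2k^2}(G_1\cdots G_m)\lesssim_m\sum_j\tail_k(G_j).
$$
\end{lemma}

\begin{proof}
Let $F$ be a field. Then $\ad_F$ commutes with $\cN$ and has norm at most $2k$ on operators of size at most $k$. By \eqref{Bern1}, the operators $G_j'=\chi_{F,2k}G_j$ satisfy $\|G_j'\|\lesssim1$ and $\|G_j-G_j'\|_2\leq\tail_k(G_j)$. Eigenvalues of $\ad_F$ add under multiplication, so $\high_{F,4mk}(G_1'\cdots G_m')=0$. Replacing the factors one at a time, we get
$$
\high_{F,4mk}(G_1\cdots G_m)\lesssim_m\sum_j\tail_k(G_j).
$$
The claim follows from Lemma~\ref{L:field}.
\end{proof}

\section{Induction on scales}\label{S:induction}

We begin with a crude form of the Lieb--Robinson bound.

\begin{lemma}\label{L:LR}
Let $r$ be sufficiently large. Suppose that $h_{yz}=0$ whenever $|y-z|>r$, and that $|t-s|\leq r$. If $A$ is a spin at $x$ and $\Lambda\cap B(x,r^{d+3})\subset\Lambda'\subset\Lambda$, then
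$$
\|\Gamma^\Lambda_{s,t}A-\Gamma^{\Lambda'}_{s,t}A\|\leq e^{-r}.
$$
\end{lemma}

\begin{proof}
Duhamel's formula and the Lieb--Robinson iteration \cite{LR,NSY} bound the left side by $\sum_nc_n(2|t-s|)^n/n!$. Here $c_n$ counts chains of $n$ interacting pairs in which the first pair contains $x$, consecutive pairs intersect, and the last pair is not contained in $\Lambda'$. We have $c_n\leq(Cr^d)^n$, and $c_n=0$ for $n<r^{d+2}$. The sum is therefore at most $\sum_{n\geq r^{d+2}}(2eC/r)^n$.
\end{proof}

\begin{definition}
Let $\mu_T(W,k)$ be the supremum of $\tail_k(\Gamma^\Lambda_{s,t}A)$ over all admissible interactions, all $\Lambda$ with $|\Lambda|\leq W$, all spins $A$, and all $|t-s|\leq T$.
\end{definition}

We fix the exponents
$$
\nu=d(d+4)\qtq{and}\kappa=6d(d+3)+9.
$$
For $r\geq3$, the ball in Lemma~\ref{L:LR} contains at most $r^\nu$ sites. The following proposition is the inductive step. It is essential that $\kappa$ depends on neither $M$ nor $N$.

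\begin{proposition}\label{P:step}
For each $M\geq1$ there are $N_0=N_0(M)$ and $\eps=\eps(M)>0$ with the following property. For each integer $N\geq1$, there are $N_1$ and $r_0$ such that if
\begin{equation}\label{hyp}
r\geq r_0,\qquad T\leq r^\delta,\qtq{and}\mu_T(r^\nu,r^\delta)\leq r^{-N_0},
\end{equation}
then for every admissible interaction, $|\Lambda|\leq r^M$, and $|t-s|\leq T$,
$$
\|O\|\leq1\ \text{ and }\ \tail_{r^\eps}(O)\leq r^{-N_1}\quad\Longrightarrow\quad\tail_{r^\kappa}(\Gamma^\Lambda_{s,t}O)\leq r^{-N}.
$$
In particular, \eqref{hyp} implies $\mu_T(r^M,r^\kappa)\leq r^{-N}$.
\end{proposition}

\begin{proof}
Implicit constants may depend on $M$ and $N$, and on the exponents $N_0$ and $N_1$ chosen below. They do not depend on $r$ or $T$. We call a quantity \emph{small} if it is $O(r^{C-N_0})$, where $C$ depends only on $M$. We call an operator small if its $L^2(\tau)$ norm is small. We call an operator \emph{negligible} if its operator norm is $O(r^Ce^{-r})$ for some $C=C(M,N)$. All times lie between $s$ and $t$.

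Fix a field $F$. In view of Lemma~\ref{L:field}, our goal is to estimate $\ad_F^N\Gamma^\Lambda_{s,t}O$.

\smallskip
\noindent\textbf{Step 1: The interaction picture.}
Let $V(u)$ be the sum of the terms $h_{xy}(u)$ in $H_\Lambda(u)$ with $|x-y|>r$. Let $\beta$ denote the evolution generated by $H_\Lambda-V$. Put
$$
V^I(u)=\beta_{t,u}V(u),\qquad F^I=\beta_{t,s}F,\qtq{and}O(u)=\beta_{t,u}\Gamma^\Lambda_{u,t}O.
$$
By \eqref{Duhamel},
\begin{equation}\label{IP}
\partial_uO(u)+i[V^I(u),O(u)]=0,\qquad O(t)=O,\qquad\|\ad_F^N\Gamma^\Lambda_{s,t}O\|_2=\|\ad_{F^I}^NO(s)\|_2.
\end{equation}
Lemma~\ref{L:LR} and \eqref{hyp} show that every spin $A$ satisfies
\begin{equation}\label{betatail}
\tail_{r^\delta}(\beta_{u,u'}A)\leq r^{-N_0}+e^{-r}.
\end{equation}

Let $L=\lceil r^{d+3}\rceil$. As blocks we take the non-empty sets $\Lambda\cap(Lb+[0,L)^d)$, labelled by $b\in\Z^d$. There are at most $r^M$ of them. Unless stated otherwise, degrees and the seminorm $\|\cdot\|_*$ refer to this partition.

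For an unordered pair $e=\{b,b'\}$, with $b=b'$ allowed, let $V_e$ be the part of $V$ that couples $b$ to $b'$. Let $F_b$ be the part of $F$ in the block $b$. Define $V_e^I$ and $F_b^I$ accordingly, and set
$$
J(e)=(1+|b-b'|)^{-\alpha}.
$$
Then $V_e$ is a linear combination of products of two traceless spins, whose coefficients have total modulus $O(L^{2d}J(e))$. Moreover,
\begin{equation}\label{Ve}
\|V_e(u)\|_*\lesssim r^{-a}J(e)\qquad\text{for the partition into sites}.
\end{equation}
Indeed, when $|b-b'|\leq1$ this follows from $\sum_{|y|>r}|y|^{-2\alpha}\lesssim r^{-2a}$. Otherwise, each site has at most $L^d$ partners, all at distance $\gtrsim L|b-b'|$, which gives the bound $L^{-a}J(e)$.

Let $b^+$ be the set of blocks whose labels lie within distance one of $b$. Let $\cS(e)$ be the family of non-empty subsets of $b^+\cup b'^+$; if $b^+$ and $b'^+$ are disjoint, we retain only the subsets that meet both. Define
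$$
\hat V_e=\sum_{S\in\cS(e)}\Pi_SV_e^I,\qquad\hat F_b=\sum_{S\in\cS(\{b,b\})}\Pi_SF_b^I,\qquad\hat V=\sum_e\hat V_e,\qquad\hat F=\sum_b\hat F_b.
$$
By Lemma~\ref{L:LR}, $\beta$ maps a traceless spin in $b$ to within $e^{-r}$ of a traceless operator supported in $b^+$. As $V_e^I$ is traceless, it follows that $V_e^I-\hat V_e$ and $F_b^I-\hat F_b$ are negligible.

Consider the function $\theta=\sum_eJ(e)1_{\cS(e)}$, which has degree at most $2\cdot3^d$. Each family $\cS(e)$ has $O(1)$ members. If $S\in\cS(e)$, then both ends of $e$ lie within distance three of $S$, so each $S$ belongs to $O(1)$ families. If, in addition, $S$ contains a given block, then one end of $e$ lies within distance one of that block. As $2\alpha>d$, we conclude that
\begin{equation}\label{theta}
|\theta|_*\lesssim1,\qquad\|\hat V(u)\|_*\lesssim L^{2d},\qtq{and}\|\hat F\|_*\lesssim L^d.
\end{equation}

\smallskip
\noindent\textbf{Step 2: Nested commutators.}
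Let $n_0=\lceil M/\delta\rceil$. For $0\leq n\leq n_0$, a word $w=(b,e_1,\ldots,e_n)$, and times $u_1,\ldots,u_n$, put
$$
R_w=\ad_{V^I_{e_n}(u_n)}\cdots\ad_{V^I_{e_1}(u_1)}F_b^I\qtq{and}J(w)=\prod_{j=1}^nJ(e_j).
$$
We claim that there is an operator $R_w'$ such that
\begin{equation}\label{words}
\|R_w'\|\lesssim L^dr^{-5n\delta}J(w)\qtq{and}R_w-R_w'\text{ is small}.
\end{equation}

For $n=0$ we take $R_w'=R_w$. Suppose that the claim holds for $w$, and append a pair $e$ and a time $u$. The operator $\beta_{u,t}R_w$ is a linear combination of products of $2n+1$ factors of the form appearing in \eqref{betatail}. Its coefficients have total modulus $O(L^{(2n+1)d})$. By Lemma~\ref{L:prod}, $\tail_k(\beta_{u,t}R_w)$ is small for some $k\lesssim r^{2\delta}$.

Set $\omega=r^{-5\delta}J(e)$ and $K=V_e^I(u)$. We apply \eqref{Bern2} to $V_e(u)$, using the partition into sites, $D=2$, and $m\geq N_0/\delta$. By \eqref{Ve} and $a\geq10\delta$, we have $k^2\|V_e(u)\|_*/\omega\lesssim r^{-\delta}$. Therefore
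$$
\high_{K,\omega}(R_w)=\high_{V_e(u),\omega}(\beta_{u,t}R_w)
$$
is small. Now write
$$
\ad_KR_w=\ad_K\chi_{K,\omega}R_w'+\ad_K\chi_{K,\omega}(R_w-R_w')+\ad_K(1-\chi_{K,\omega})R_w.
$$
By \eqref{Bern1}, the first term has operator norm $O(\omega\|R_w'\|)$. The other two are small because $\|K\|\leq L^{2d}$. This proves \eqref{words}.

\smallskip
\noindent\textbf{Step 3: An approximate solution.}
Define the terms of the Dyson series by $X_0=\hat F$ and
$$
G_n(u)=-i[\hat V(u),X_{n-1}(u)],\qquad X_n(u)=\int_s^uG_n(u')\,du',\qquad1\leq n\leq n_0.
$$
These operators are self-adjoint. Put $\phi_0=\theta$ and $\phi_n=\theta\star\phi_{n-1}$. By Lemma~\ref{L:star} and \eqref{theta}, $\phi_n$ has degree at most $2\cdot3^d(n+1)$ and $|\phi_n|_*\lesssim1$.

Let $\hat R_w$ be defined like $R_w$, with $\hat V_e$ and $\hat F_b$ in place of $V_e^I$ and $F_b^I$. Then $\hat R_w-R_w$ is negligible. The operator $G_n(u)$ is the sum over words of the integral of $(-i)^n\hat R_w$ over a simplex of volume at most $T^{n-1}$. By Lemma~\ref{L:comm}, $\Pi_U\hat R_w$ vanishes unless the integer
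$$
n_w(U)=\bigl[1_{\cS(e_n)}\star\bigl(\cdots\star\bigl(1_{\cS(e_1)}\star1_{\cS(\{b,b\})}\bigr)\bigr)\bigr](U)
$$
is positive. By bilinearity, $\sum_wJ(w)n_w(U)\leq\phi_n(U)$.

We now apply \eqref{words} to the words with $n_w(U)\geq1$. There are $O(r^C)$ words, $T\leq r^\delta$, and the distance to a convex set is a convex function. It follows that, for a suitable constant $C'$, the operator $\Pi_UG_n(u)$ lies at small $L^2(\tau)$ distance from the compact convex set
$$
\bigl\{G:\ G=G^*=\Pi_UG\ \text{ and }\ \|G\|\leq C'L^dr^{-4n\delta}\phi_n(U)\bigr\}.
$$
Let $\tilde G_{n,U}(u)$ be the nearest point of this set. It is piecewise continuous in $u$. Both it and $\Pi_UG_n(u)$ vanish when $\phi_n(U)=0$, which leaves only $O(r^C)$ sets $U$. Define
$$
\tilde G_n=\sum_U\tilde G_{n,U},\qquad\tilde X_0=\hat F,\qtq{and}\tilde X_n(u)=\int_s^u\tilde G_n(u')\,du'.
$$
Then $\tilde G_n-G_n$ and $\tilde X_n-X_n$ are small, and $\|\tilde G_n\|_*\lesssim L^dr^{-4n\delta}$.

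Our approximate solution and its residual are
$$
\hat X=\sum_{n=0}^{n_0-1}\tilde X_n\qtq{and}\hat Y=\partial_u\hat X+i[\hat V,\hat X].
$$
Both are self-adjoint and traceless, and both have degree at most $D:=2\cdot3^d(n_0+1)$. Up to small errors, the sum defining $\hat Y$ telescopes to $-G_{n_0}$. Hence $\hat Y+\tilde G_{n_0}$ is small. By \eqref{crude},
$$
\|\tilde G_{n_0}\|_2\lesssim r^{M/2}L^dr^{-4n_0\delta}\leq L^d.
$$
We now choose $N_0=N_0(M)$ so large that $\|\hat Y+\tilde G_{n_0}\|_2\lesssim1$. Recalling \eqref{theta}, we arrive at
\begin{equation}\label{XY}
\|\hat X(u)\|_*+\|\hat Y(u)\|_*+\|\hat Y(u)\|_2\lesssim\lambda,\qtq{where}\lambda:=L^{3d}.
\end{equation}
We make no further use of the bound on $\mu_T$.

\smallskip
\noindent\textbf{Step 4: Moments of the residual.}
The operators $Y_j=(i\ad_{\hat X})^j\hat Y$ are self-adjoint and traceless. By Lemma~\ref{L:comm}, $Y_j$ has degree at most $(j+1)D$ and $\|Y_j\|_*\lesssim_j\lambda^{j+1}$. Take an integer $m\geq MN$. For $0\leq j\leq N$, the spectral theorem and H\"older's inequality, together with \eqref{crude} and \eqref{XY}, give
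$$
\|Y_j\|_2\leq\|Y_0\|_2^{1-j/m}\|Y_m\|_2^{j/m}\lesssim r^{\frac{Mj}{2m}}\lambda^{j+1}\leq r\lambda^{j+1}.
$$
Lemma~\ref{L:Ros} with $p=\max\{2N,M\}$ then yields $\|Y_j\|_{2N}\lesssim r\lambda^{j+1}$.

Put $X=\hat X+F^I-\hat F$ and $Y=\partial_uX+i[V^I,X]$. These differ negligibly from $\hat X$ and $\hat Y$, whose operator norms are $O(r^C)$ by \eqref{crude}. Thus
\begin{equation}\label{resid}
X(s)=F^I\qtq{and}\|\ad_{X(u)}^jY(u)\|_{2N}\lesssim r\lambda^{j+1}\quad\text{for }0\leq j\leq N.
\end{equation}

\smallskip
\noindent\textbf{Step 5: Transport.}
Let $\Omega=r^2\lambda$ and $Z_n(u)=\ad_{X(u)}^nO(u)$. We first estimate $Z_n(t)$. Choose $\eps=1/D$. By \eqref{XY} and \eqref{Bern2}, with $k=r^\eps$ and $m\geq N_1$,
$$
\high_{\hat X(t),\Omega}(O)\lesssim r^{-N_1}.
$$
Hence $O-\chi_{\hat X(t),\Omega}O$ is $O(1)$ in operator norm and $O(r^{-N_1})$ in $L^2(\tau)$. It is therefore $O(r^{-N_1/N})$ in $L^{2N}(\tau)$. Using \eqref{Bern1} for the remaining part of $O$, we obtain
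\begin{equation}\label{initial}
\|Z_n(t)\|_{2N}\lesssim\Omega^n+r^{CN-N_1/N}\lesssim\Omega^n\qquad\text{for }1\leq n\leq N,
\end{equation}
once $N_1=N_1(M,N)$ is chosen large enough.

The operator $\partial_u+i\ad_{V^I}$ is a derivation that annihilates $O(u)$ and maps $X$ to $Y$. By the Leibniz rule,
\begin{equation}\label{Zeq}
\partial_uZ_n+i[V^I,Z_n]=\sum_{j=0}^{n-1}\binom n{j+1}\bigl[\ad_X^jY,Z_{n-1-j}\bigr].
\end{equation}
We claim that $\|Z_n(u)\|_{2N/n}\lesssim\Omega^n$ for $0\leq n\leq N$. When $n=0$, this is the bound $\|O(u)\|\leq1$. For the inductive step, note that the homogeneous equation in \eqref{Zeq} preserves every $L^p(\tau)$ norm. Duhamel's formula and H\"older's inequality give
$$
\|Z_n(u)\|_{\frac{2N}n}\lesssim\|Z_n(t)\|_{2N}+T\sum_{j=0}^{n-1}\sup_{u'}\|\ad_{X(u')}^jY(u')\|_{\frac{2N}{j+1}}\|Z_{n-1-j}(u')\|_{\frac{2N}{n-1-j}}.
$$
As $Tr\lambda^{j+1}\leq\Omega^{j+1}$, the claim follows from \eqref{resid} and \eqref{initial}.

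Taking $n=N$ and $u=s$, and recalling \eqref{IP}, we get $\|\ad_F^N\Gamma^\Lambda_{s,t}O\|_2\lesssim\Omega^N$. Consequently,
$$
\high_{F,r^2\Omega}(\Gamma^\Lambda_{s,t}O)\lesssim r^{-2N},
$$
uniformly in the field $F$. For large $r$ we have $C_0(r^2\Omega)^2=C_0r^8L^{6d}\leq r^\kappa$. The proposition now follows from Lemma~\ref{L:field}, provided $r_0$ is large enough. Its last assertion holds because a spin has size at most one.
\end{proof}

We now iterate this step, first in the scale and then in time.

\begin{proposition}\label{P:iter}
There exists $\gamma\geq1$ such that for all $0<\eta<1$, $N\geq1$, and $T\geq0$,
$$
\mu_T(W,W^\eta)\leq W^{-N}\qtq{whenever}W\geq\exp\{C_{\eta,N}(1+T)^\gamma\}.
$$
\end{proposition}

\begin{proof}
Put $\ell=\kappa/\delta$, $M_0=\nu\ell$, and $N_*=N_0(M_0)$. Say that $(T,R)$ is \emph{good} if $R\geq2$, $T\leq R^\delta$, and
\begin{equation}\label{good}
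\mu_T(r^\nu,r^\delta)\leq r^{-N_*}
\end{equation}
for all $r\geq R$. Let $\eps$, $N_1$, and $r_0\geq2$ be given by Proposition~\ref{P:step} for $M=M_0$ and $N=\lceil\ell N_*\rceil$.

\emph{Short times.} If $T\leq1$ and \eqref{good} holds at some $r\geq r_0$, then Proposition~\ref{P:step} shows that it holds at $r^\ell$. On the other hand, $\|\Gamma^\Lambda_{s,t}A-A\|\leq2T|\Lambda|$ for any spin $A$, so $\mu_T(W,k)\leq2TW$ for $k\geq1$. We may therefore choose $0<T_0\leq1$ so that \eqref{good} holds for $T=T_0$ and all $r_0\leq r\leq r_0^\ell$. By induction, $(T_0,r_0)$ is good.

\emph{Improvement of the exponents.} We claim that if $(T,R)$ is good, then for all $\eta$ and $N$,
\begin{equation}\label{improve}
\mu_T(W,W^\eta)\leq W^{-N}\qtq{whenever}W\geq R^{C_{\eta,N}}.
\end{equation}
Indeed, Proposition~\ref{P:step} with $M=M_0$ allows an arbitrary output exponent. Thus for every $N'$ we have $\mu_T(r^\nu,r^\delta)\leq r^{-N'}$ once $r\geq R^{C_{N'}}$. Here we use $R\geq2$ to absorb the threshold $r_0$. The hypothesis \eqref{hyp} is now available for every $M$. Taking $M=\kappa/\eta$ and $W=r^M$ gives \eqref{improve}.

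\emph{Doubling the time.} Let $(T,R)$ be good, $|t-s|\leq2T$, and $|\Lambda|\leq r^{M_0}$. For a spin $A$, write $\Gamma^\Lambda_{s,t}A=\Gamma^\Lambda_{s,u}O$, where $u=(s+t)/2$ and $O=\Gamma^\Lambda_{u,t}A$. By \eqref{improve}, $\tail_{r^\eps}(O)\leq r^{-N_1}$ for all $r\geq R^C$. Proposition~\ref{P:step} then gives
$$
\mu_{2T}(r^{M_0},r^\kappa)\leq r^{-\ell N_*}.
$$
Hence $(2T,R^{C_*})$ is good for some $C_*\geq2$ that is independent of $T$ and $R$.

It follows that $(2^nT_0,r_0^{C_*^n})$ is good for every $n\geq0$. As $\mu_T$ is non-decreasing in $T$, \eqref{improve} proves the proposition with $\gamma=\log_2C_*$.
\end{proof}

\section{The infinite-volume dynamics}\label{S:limit}

In this section we prove Theorem~\ref{T:main}. Degrees and the seminorm $\|\cdot\|_*$ now refer to the partition into sites, and $T=|t-s|$. We first remove the dependence on the volume from Proposition~\ref{P:iter}.

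\begin{proposition}[Uniform bounds on size]\label{P:size}
The estimate \eqref{E:size} holds.
\end{proposition}

\begin{proof}
Fix $m\geq1$ and put $\eta=\delta/(m+1)$. Let $\Gamma^{\Lambda,r}$ be the evolution obtained by deleting all couplings longer than $r$. We consider $r\geq r_1:=\exp\{C_m'(1+T)^\gamma\}$, with $C_m'$ large. In particular, $T\leq r^\delta$.

The set $\Lambda'=\Lambda\cap B(x,(2r)^{d+3})$ has at most $(2r)^\nu$ sites. By Proposition~\ref{P:iter}, the operator $O(u)=\Gamma^{\Lambda',r}_{u,t}A$ satisfies
\begin{equation}\label{tailO}
\tail_{r^\eta}(O(u))\leq(2r)^{-2\nu}r^{-a}
\end{equation}
for $u$ between $s$ and $t$. Let $V$ be the sum of the couplings in $\Lambda'$ whose length lies in $(r,2r]$. Then $\|V\|_*\lesssim r^{-a}$ and $\|V\|\leq(2r)^{2\nu}$. Splitting $O(u)$ at size $r^\eta$ and using \eqref{comm2} and \eqref{tailO}, we find
$$
\|[V(u),O(u)]\|_2\lesssim r^{2\eta-a}\leq r^{-8\delta}.
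$$
By Duhamel's formula and Lemma~\ref{L:LR},
$$
\|\Gamma^{\Lambda,2r}_{s,t}A-\Gamma^{\Lambda,r}_{s,t}A\|_2\lesssim Tr^{-8\delta}+e^{-r}\lesssim r^{-\delta}.
$$

We sum this over $r,2r,4r,\ldots$, noting that $\Gamma^{\Lambda,r}=\Gamma^\Lambda$ once $r$ exceeds the diameter of $\Lambda$. Together with \eqref{tailO} and Lemma~\ref{L:LR}, this gives $\tail_{r^\eta}(\Gamma^\Lambda_{s,t}A)\lesssim r^{-\delta}$. Equivalently,
$$
\tail_k(\Gamma^\Lambda_{s,t}A)\lesssim k^{-m-1}\qquad\text{for all }k\geq r_1^\eta.
$$
A dyadic decomposition in size now yields $\|\cN^m\Gamma^\Lambda_{s,t}A\|_2\lesssim_mr_1^{m\eta}$.
\end{proof}

\begin{proposition}[Spatial decay]\label{P:space}
The estimate \eqref{E:space} holds.
\end{proposition}

\begin{proof}
Let $m=\lceil a/\delta\rceil$ and define
$$
g(S)=\min\Bigl\{1,\max_{y\in S}\frac{|y-x|}\rho\Bigr\},\qquad g(\emptyset)=0,\qtq{and}\cW=\sum_Sg(S)^m\Pi_S.
$$
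Put $O(u)=\Gamma^\Lambda_{u,t}A$. Then $\cW O(t)=0$, and the left side of \eqref{E:space} is at most $\|\cW O(s)\|_2$. As $\ad_{H_\Lambda}$ is self-adjoint,
\begin{equation}\label{Wder}
\bigl|\partial_u\|\cW O\|_2\bigr|\leq\|[\cW,\ad_{H_\Lambda}]O\|_2.
\end{equation}

Suppose that $(\{y,z\},S)\to U$. Then $S$ and $U$ agree outside $\{y,z\}$ and share a point of $\{y,z\}$. Hence $|g(U)-g(S)|\leq\vartheta_{yz}:=\min\{1,|y-z|/\rho\}$, and so
$$
|g(U)^m-g(S)^m|\lesssim\vartheta_{yz}^m+\vartheta_{yz}\,g(S)^{m-1}.
$$
Let $\psi(S)=\|\Pi_SO\|_2$, and let $\phi_j$ be the function on pairs given by $\phi_j(\{y,z\})=\vartheta_{yz}^j|y-z|^{-\alpha}$. By Lemma~\ref{L:comm},
$$
\|\Pi_U[\cW,\ad_{H_\Lambda}]O\|_2\lesssim(\phi_m\star\psi)(U)+\bigl(\phi_1\star(g^{m-1}\psi)\bigr)(U).
$$

We have $|\phi_m|_*\lesssim\rho^{-a}$, because $m>a$. We also have $|\phi_1|_*\lesssim\rho^{-\delta}$, because $\vartheta_{yz}\leq(|y-z|/\rho)^\delta$ and $\delta<a$. By Young's inequality,
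$$
\rho^{-\delta}|S|^2g(S)^{m-1}\leq g(S)^m+\rho^{-a}|S|^{2m}.
$$
Thus \eqref{star1} shows that the right side of \eqref{Wder} is $O(\|\cW O\|_2+\rho^{-a}\|\cN^{2m}O\|_2)$. The claim follows from Gronwall's inequality and Proposition~\ref{P:size}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Part (a) is contained in Propositions~\ref{P:size} and~\ref{P:space}. From now on, we restore the on-site terms $h_x$.

For part (b), let $A$ be a spin at $x$ and suppose that $B(x,2\rho)\subset\Lambda\subset\Lambda'$. Let $V$ be the sum of the pair interactions that appear in $H_{\Lambda'}$ but not in $H_\Lambda$. Put $O(u)=\Gamma^\Lambda_{u,t}A$. This operator commutes with the on-site terms outside $\Lambda$, so
$$
\|\Gamma^{\Lambda'}_{s,t}A-\Gamma^\Lambda_{s,t}A\|_2\leq T\sup_u\|[V(u),O(u)]\|_2.
$$
We have $\|V\|_*\lesssim1$, and every term of $V$ that touches $B(x,\rho)$ has length greater than $\rho$. We apply \eqref{comm1} separately to $P_{x,\rho}O$ and $(1-P_{x,\rho})O$. As $P_{x,\rho}$ commutes with $\cN$, this gives
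$$
\|[V,O]\|_2\lesssim\rho^{-a}\|\cN^2O\|_2+\|\cN^4O\|_2^{1/2}\|(1-P_{x,\rho})O\|_2^{1/2}.
$$
By part (a),
\begin{equation}\label{Cauchy}
\|\Gamma^{\Lambda'}_{s,t}A-\Gamma^\Lambda_{s,t}A\|_2\leq\exp\{C(1+T)^\gamma\}\,\rho^{-a/2}.
\end{equation}

This proves convergence for spins. It extends to products of spins, since contractions satisfy $\|\prod G_j-\prod G_j'\|_2\leq\sum\|G_j-G_j'\|_2$. Such products span a dense subspace of $L^2(\cM,\tau)$, a space on which each $\Gamma^\Lambda_{s,t}$ is unitary. Hence $\Gamma^\Lambda_{s,t}$ converges strongly, locally uniformly in $s$ and $t$.

The unit ball of $\cM$ is closed in $L^2(\cM,\tau)$. On this ball, multiplication, the adjoint, and the trace are continuous for $\|\cdot\|_2$. The limit $\Gamma_{s,t}$ is therefore a trace-preserving $*$-homomorphism of $\cM$. The identity $\Gamma^\Lambda_{s,u}\Gamma^\Lambda_{u,t}=\Gamma^\Lambda_{s,t}$ passes to strong limits. In particular, $\Gamma_{t,s}$ is the inverse of $\Gamma_{s,t}$. This proves (b).

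For part (c), the estimate \eqref{comm1} and the bound on $h_x$ give $\|[H_\Lambda,G]\|_2\lesssim\|\cN^2G\|_2$, uniformly in $\Lambda$. The same estimate, applied to the long couplings, shows that $[H_\Lambda,G]$ converges when $G$ is local. Thus $\cL$ is well defined and symmetric on local observables. These form a core for $\cN^2$, and so
\begin{equation}\label{dom}
\Dom(\cN^2)\subset\Dom(\overline{\cL}).
\end{equation}

By part (b) and Stone's theorem, $\Gamma_{0,t}=e^{it\cL'}$ for a self-adjoint operator $\cL'$. For local $G$, we may pass to the limit in
$$
\Gamma^\Lambda_{0,t}G=G+i\int_0^t\Gamma^\Lambda_{0,u}[H_\Lambda,G]\,du,
$$
which shows that $\cL'$ extends $\overline{\cL}$.

By \eqref{E:size} and Lemma~\ref{L:prod}, $\tail_k(\Gamma^\Lambda_{0,t}G)$ decays faster than any power of $k$, uniformly in $\Lambda$. The same is then true of the limit, so $\Gamma_{0,t}G\in\Dom(\cN^2)$. By \eqref{dom}, the span of all such operators lies in $\Dom(\overline{\cL})$. This span is dense and invariant under the group, so it is a core for $\cL'$; see \cite[Theorem~VIII.11]{RS}. We conclude that $\overline{\cL}=\cL'$.
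\end{proof}

\begin{thebibliography}{99}

\bibitem{AKV} Y. Angelopoulos, R. Killip, and M. Visan,
Invariant measures for integrable spin chains and an integrable discrete nonlinear Schr\"odinger equation.
SIAM J. Math. Anal. \textbf{52} (2020), 135--163.

\bibitem{Arveson} W. Arveson,
On groups of automorphisms of operator algebras.
J. Funct. Anal. \textbf{15} (1974), 217--243.

\bibitem{BK} R. Bachelard and M. Kastner,
Universal threshold for the dynamical behavior of lattice systems with long-range interactions.
Phys. Rev. Lett. \textbf{110} (2013), 170603.

\bibitem{Bourgain} J. Bourgain,
Invariant measures for NLS in infinite volume.
Comm. Math. Phys. \textbf{210} (2000), 605--620.

\bibitem{CL} C.-F. Chen and A. Lucas,
Optimal Frobenius light cone in spin chains with power-law interactions.
Phys. Rev. A \textbf{104} (2021), 062420.

\bibitem{Emch} G. G. Emch,
Non-Markovian model for the approach to equilibrium.
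J. Math. Phys. \textbf{7} (1966), 1198--1206.

\bibitem{FossFeig} M. Foss-Feig, Z.-X. Gong, C. W. Clark, and A. V. Gorshkov,
Nearly linear light cones in long-range interacting quantum systems.
Phys. Rev. Lett. \textbf{114} (2015), 157201.

\bibitem{FS} J. Fr\"ohlich and T. Spencer,
Absence of diffusion in the Anderson tight binding model for large disorder or low energy.
Comm. Math. Phys. \textbf{88} (1983), 151--184.

\bibitem{GLZ} E. Gin\'e, R. Lata{\l}a, and J. Zinn,
Exponential and moment inequalities for $U$-statistics.
\emph{High dimensional probability II}, 13--38, Birkh\"auser, Boston, 2000.

\bibitem{Guo} A. Y. Guo, M. C. Tran, A. M. Childs, A. V. Gorshkov, and Z.-X. Gong,
Signaling and scrambling with strongly long-range interactions.
Phys. Rev. A \textbf{102} (2020), 010401.

\bibitem{JX} M. Junge and Q. Xu,
Noncommutative Burkholder/Rosenthal inequalities.
Ann. Probab. \textbf{31} (2003), 948--995.

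\bibitem{KS} T. Kuwahara and K. Saito,
Absence of fast scrambling in thermodynamically stable long-range interacting systems.
Phys. Rev. Lett. \textbf{126} (2021), 030604.

\bibitem{LR} E. H. Lieb and D. W. Robinson,
The finite group velocity of quantum spin systems.
Comm. Math. Phys. \textbf{28} (1972), 251--257.

\bibitem{LP} F. Lust-Piquard,
In\'egalit\'es de Khintchine dans $C_p$ $(1<p<\infty)$.
C. R. Acad. Sci. Paris S\'er. I Math. \textbf{303} (1986), 289--292.

\bibitem{MW} S. Minsker and X. Wei,
Moment inequalities for matrix-valued $U$-statistics of order 2.
Preprint \texttt{arXiv:1801.05921}.

\bibitem{NSY} B. Nachtergaele, R. Sims, and A. Young,
Quasi-locality bounds for quantum lattice systems. I.
J. Math. Phys. \textbf{60} (2019), 061101.

\bibitem{Radin} C. Radin,
Approach to equilibrium in a simple model.
J. Math. Phys. \textbf{11} (1970), 2945--2955.

\bibitem{RS} M. Reed and B. Simon,
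\emph{Methods of modern mathematical physics. I. Functional analysis.}
Academic Press, New York, 1980.

\bibitem{RSS} D. A. Roberts, D. Stanford, and A. Streicher,
Operator growth in the SYK model.
J. High Energy Phys. (2018), no. 6, 122.

\bibitem{Robinson} D. W. Robinson,
Statistical mechanics of quantum spin systems. II.
Comm. Math. Phys. \textbf{7} (1968), 337--348.

\bibitem{Shou} L. Shou, A. Le, T. Upadhyaya, T. C. Mooney, and A. V. Gorshkov,
Optimal Frobenius light cones for power-law systems in any dimension.
Preprint \texttt{arXiv:2611.18829}.

\bibitem{Tran} M. C. Tran, C.-F. Chen, A. Ehrenberg, A. Y. Guo, A. Deshpande, Y. Hong, Z.-X. Gong, A. V. Gorshkov, and A. Lucas,
Hierarchy of linear light cones with long-range interactions.
Phys. Rev. X \textbf{10} (2020), 031009.

\bibitem{YL} C. Yin and A. Lucas,
Bound on quantum scrambling with all-to-all interactions.
Phys. Rev. A \textbf{102} (2020), 022402.

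\bibitem{Zhou} T. Zhou, S. Xu, X. Chen, A. Guo, and B. Swingle,
Operator L\'evy flight: light cones in chaotic long-range interacting systems.
Phys. Rev. Lett. \textbf{124} (2020), 180601.

\end{thebibliography}
\end{document}
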